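# A short proof of the Berry–Sauer theorem on local kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berry and Sauer showed that the density-normalized graph Laplacian of a symmetrized local kernel converges, with error $O(\epsilon)$, to the Laplace–Beltrami operator of the metric defined by the kernel's moments. We give a short proof in an arbitrary chart. In midpoint coordinates a symmetric kernel is even, so the required expansion is the Taylor expansion of an even function of one variable. The Laplacian then appears directly in divergence form. We also make explicit the regularity and rate assumptions that the original proof uses tacitly, and show by examples that they cannot be omitted.

## 1. The theorem

### Setting

As in [1], let $(\mathcal N,g_{\mathcal N})$ be a compact Riemannian $d$-manifold without boundary, and let $\mathcal H:\mathcal N\to\mathbb R^n$ be a smooth embedding with image $M$. Let $g$ be the push-forward of $g_{\mathcal N}$ to $M$, called $\tilde g$ in [1]. Then $\mathcal H$ is an isometry, so $(\Delta_gf)\circ\mathcal H=\Delta_{g_{\mathcal N}}(f\circ \mathcal H)$, and we may work on $M$. The operator $A=D\mathcal H\,D\mathcal H^\top$ on $T_xM$ is characterized by $g(\zeta,\zeta)=\zeta\cdot A^{-1}\zeta$.

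The points $x_1,x_2,\dots$ are independent samples from a law $\nu$ on $M$ with a smooth positive density. Let $K(\epsilon,x,y)\ge0$ be a kernel, with $0<\epsilon\le 1$. Put $\overline K(x,y)=K(\epsilon,x,y)+K(\epsilon,y,x)$ and

$$
L_{\epsilon,N}f(x_i)=\frac2\epsilon\left(\frac{\sum_{j\le N}\overline K(x_i,x_j)f(x_j)/D_j}{\sum_{j\le N}\overline K(x_i,x_j)/D_j}-f(x_i)\right),\qquad D_j=\sum_{l\le N}\overline K(x_j,x_l).
$$

Write $h=\sqrt\epsilon$. The *profile* of $K$ and its *moments*, all depending on $\epsilon$, are

$$
k(x,\zeta)=K(\epsilon,x,x+h\zeta),\qquad m_r(x)=\int_{T_xM}\zeta^{\otimes r}\,k(x,\zeta)\,d\zeta ,
$$

where $d\zeta$ is Euclidean measure. A *local kernel* is one whose profile has a Gaussian upper bound. We need only *rapid decrease*, meaning a bound $O((1+|\zeta|)^{-a})$ for every $a$, uniform in $\epsilon$ and in the other variables. Our hypotheses are as follows.

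**(M)** For some constant $\lambda>0$, pointwise as $\epsilon\to0$, we have $m_0\to\lambda\sqrt{\det A}$ and $m_2\to\lambda\sqrt{\det A}\,A$.

**(R)** The profile is $C^4$ on $M\times\mathbb R^n$, and its derivatives of orders $0$ to $4$ decrease rapidly in $\zeta$.

Two numbers govern the rate. The first, $\delta$, is the $C^1(M)$ distance from $(m_0,m_2)$ to its limit. The second measures the part of the profile that is odd in $\zeta$:

$$
\sigma=\|m_1\|_{C^2}+\|m_3\|_{C^2}+\|\kappa_0\|_{C^1}+\|\kappa_2\|_{C^1},\qquad
\kappa_r(x)=\int_{T_xM}\zeta^{\otimes r}\,D_\zeta k(x,\zeta)[\mathrm{II}(\zeta,\zeta)]\,d\zeta .
$$

Here $\mathrm{II}$ is the second fundamental form of $M\subset\mathbb R^n$. By (R), $\sigma=O(1)$ and the moments are bounded in $C^2$. Hence (M) and the Arzelà–Ascoli theorem give $\delta\to0$.

**Theorem 1.** *Assume (M) and (R), and let $f\in C^4(M)$. For each sufficiently small $\epsilon$ there is a deterministic function $L_\epsilon f$ such that $L_{\epsilon,N}f(x_i)\to L_\epsilon f(x_i)$ almost surely as $N\to\infty$, for every $i$, and*

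$$
\sup_M|L_\epsilon f-\Delta_gf|\le C\,(\epsilon+\delta+\sqrt\epsilon\,\sigma)\,\|f\|_{C^4},
$$

*with $C$ independent of $\epsilon$ and $f$. In particular:*

1. *$L_\epsilon f\to\Delta_gf$ uniformly.*
2. *If $\delta=O(\epsilon)$ and $\sigma=O(\sqrt\epsilon)$, then $\lim_{N\to\infty}L_{\epsilon,N}f(x_i)=\Delta_gf(x_i)+O(\epsilon)$.*
3. *If only $\delta=O(\sqrt\epsilon)$, the error is $O(\sqrt\epsilon)$.*

### Relation to the printed statement

Part 2 is the main theorem of [1] (Theorem 4.7, "Intrinsic geometry of local kernels, with nonuniform sampling"). Part 3 is the variant for skewed kernels mentioned after Definition 3.10 there.

The printed theorem lists only (M), under the standing assumptions that the drift $\lim m_1/h$ exists and that the kernel is skew-free, which includes $m_3\to0$. Read literally, it is false, as Section 5 shows. Its proof uses the following further assumptions without listing them.

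- It differentiates the kernel, assumes that the derivatives decay, and differentiates the resulting expansions in $x$. Hypothesis (R), and the use of $C^1$ and $C^2$ norms, are our explicit form of this.
- It replaces the moments in the terms $m_0$, $\epsilon m_2$ and $\epsilon^{3/2}m_3$ by their limits, in an expansion with remainder $O(\epsilon^2)$. This presupposes $\delta=O(\epsilon)$ and $m_3=O(h)$. Existence of the drift gives $m_1=O(h)$.
- It treats integrals of polynomials against the normal part of $D_yK=h^{-1}D_\zeta k$ as bounded. This gives $\kappa_r=O(h)$.

These are the conditions of part 2. We do not claim that four derivatives is the minimum. Section 4 verifies the conditions for the prototypical kernels of [1]. It also proves the theorem for nonsmooth radial kernels such as $\max(1-|x-y|^2/\epsilon,0)$, which [1] admits but which its differentiation argument does not cover.

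## 2. Previous work and what is new

The radial case goes back to Belkin and Niyogi [2] and to Coifman and Lafon [3], who introduced the density normalization. Singer and Coifman [4] treated a Gaussian Mahalanobis kernel. Ting, Huang and Jordan [5] proved convergence for nonsmooth radial shapes with variable bandwidths and weights.

The only argument I know for general local kernels is the one in [1]. It has five stages:

1. Expand the operator of $K$ in projection and geodesic coordinates, using geometric estimates from [3] (Lemma 3.9).
2. Expand the adjoint, in the weak sense only (Lemma 3.11).
3. Rewrite the sum using an auxiliary metric (Lemmas 4.2 and 4.3, Theorem 4.4).
4. Pass to $g$ by a conformal change (Corollary 4.5).
5. Expand both normalizations to second order.

Later results concern special families. Banisch et al. [6] quote the expansion of [1] for Gaussian kernels. Evans, Cameron and Tiwary [7] give an elementary proof for the Gaussian Mahalanobis kernel. Xu [8] treats kernels $\eta(D(x,y)/\epsilon)$ for a smooth symmetric divergence $D$. That proof uses symmetry to show $D=d_g^2+O(d_g^4)$ and then follows the radial argument. Moment expansions for Finsler kernels appear in [9].

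The proof below needs no separate expansions of $K$ and its adjoint, no geodesic coordinates, no expansion of a volume form and no change of metric. It uses one expansion, and it needs the degree function only to leading order. Beyond calculus, the sampling step uses Hoeffding's inequality and the Borel–Cantelli lemma.

Midpoint coordinates are not new. They underlie Weyl quantization [10, Ch. 4], and Kumar [11] has studied graph Laplacians by semiclassical methods. Alfaro et al. [12] note that a kernel on $\mathbb R^d$ written at the midpoint is symmetric exactly when it is even, and they formally derive Fick's law from this. The sampling step is standard; compare [13].

What is new, to my knowledge, is this proof of the general theorem, the resulting formula (6) and error bound, and the counterexamples.

## 3. Proof of Theorem 1

Assume $\|f\|_{C^4}\le1$. All bounds are uniform in small $\epsilon$, and repeated indices are summed.

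Let $X:\mathbb R^d\to M$ be any smooth parametrization of an open set, and let $B_r$ be the closed ball of radius $r$ about $0$. Finitely many sets $X(B_1)$ cover $M$, so it suffices to prove each estimate on $B_1$. We identify $u$ with $X(u)$ and write $d\nu=p(u)\,du$. Fix a smooth cutoff $\chi$ that equals $1$ on $B_2$ and is supported in $B_3$.

Write the kernel in midpoint coordinates:

$$
s(u,z)=\chi(u-\tfrac h2z)\,\chi(u+\tfrac h2z)\,\overline K(u-\tfrac h2z,\,u+\tfrac h2z).
$$

Since $\overline K$ is symmetric, **$s$ is even in $z$**. Put

$$
S(u)=\int s(u,z)\,dz,\qquad S^{ij}(u)=\int z^iz^j\,s(u,z)\,dz .
$$

To bound $s$, introduce a parameter $t\in[-1,1]$, which varies while $\epsilon$ and $k$ stay fixed. Let

$$
u_\pm=u\pm\tfrac t2z,\qquad Z=\int_{-1/2}^{1/2}DX(u+\tau tz)\,z\,d\tau,\qquad F_t(u,z)=\chi(u_-)\chi(u_+)\,k(u_-,Z).
$$

Then $tZ=X(u_+)-X(u_-)$, so $s(u,z)=F_h(u,z)+F_h(u,-z)$. When $u_\pm\in B_3$ we have $|Z|\ge c|z|$ for a constant $c>0$, because $X$ is bi-Lipschitz on $B_3$. Also, each $(t,u)$-derivative of $Z$ is then bounded by a polynomial in $|z|$. By (R), the $(t,u)$-derivatives of $F$ up to order $4$ decrease rapidly in $z$, and hence so do the $u$-derivatives of $s$. This justifies differentiating under the integrals below, and bounds the Taylor remainders.

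### Step 1. The expansion

Let

$$
G\phi(x)=h^{-d}\int_M\overline K(x,y)\,\phi(y)\,d\nu(y),
$$

where $\phi$ may depend on $\epsilon$ but is bounded in $C^4(M)$. Put $\psi=\chi p\phi$ and

$$
I_t(u)=\int s(u+\tfrac t2z,\,z)\,\psi(u+tz)\,dz .
$$

For $u\in B_1$, the substitution $y=u+hz$ shows that $I_h(u)$ is the integral $G\phi(u)$ with an extra factor $\chi(y)^2$. The difference involves only points $y$ at a fixed positive distance from $X(B_1)$. By (R), it is smaller than any power of $h$ in $C^4(B_1)$.

The function $I_t(u)$ is bounded in $C^4$ jointly in $(t,u)$. The substitution $z\mapsto-z$ shows that **it is even in $t$**. Moreover $I_0=S\psi$, and

$$
\partial_t^2I_t\big|_{t=0}=\int z^iz^j\left(s\,\partial_i\partial_j\psi+\partial_is\,\partial_j\psi+\tfrac14\psi\,\partial_i\partial_js\right)dz .
$$

So $G\phi$ is bounded in $C^4$, and Taylor's formula at $t=h$ gives

$$
G\phi=S\psi+O(\epsilon)\quad\text{in }C^1(B_1), \tag{1}
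$$

$$
G\phi=S\psi+\frac\epsilon2\Big(\partial_i(S^{ij}\partial_j\psi)+\tfrac14\psi\,\partial_i\partial_jS^{ij}\Big)+O(\epsilon^2)\quad\text{uniformly on }B_1. \tag{2}
$$

### Step 2. The coefficients

Let $P(z)$ be $1$ or $z^iz^j$, and let $r$ be its degree. Write $J=DX(u)$ and $\tilde k(u,z)=k(u,Jz)$. We have $\int Ps\,dz=2\int PF_h\,dz$. Since $Z$ is even in $t$ and $\chi=1$ near $B_1$, Taylor's formula in $t$ gives, in $C^1(B_1)$,

$$
\int Ps\,dz=2\int P\tilde k\,dz-hE+O(\epsilon),\qquad E=\int Pz^l\,(\partial_lk)(u,Jz)\,dz. \tag{3}
$$

Here $\partial_lk$ is the derivative in the first argument.

To bound $E$, split $D^2X(z,z)=J\Gamma+\mathrm{II}(Jz,Jz)$ into tangential and normal parts, where $\Gamma$ is quadratic in $z$. The chain rule gives

$$
z^l\partial_{u^l}\tilde k=z^l\partial_lk+\Gamma\cdot\nabla_z\tilde k+D_\zeta k[\mathrm{II}(Jz,Jz)].
$$

Multiply by $P$ and integrate by parts in $z$:

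$$
E=\partial_l\!\int Pz^l\,\tilde k\,dz+\int\operatorname{div}_z(P\Gamma)\,\tilde k\,dz-\int P\,D_\zeta k[\mathrm{II}(Jz,Jz)]\,dz .
$$

The first two integrals are linear in $m_{r+1}$ and the third is linear in $\kappa_r$, with fixed smooth coefficients. Thus $E=O(\sigma)$ in $C^1$.

In the main term of (3), substitute $\zeta=Jz$. With $|g|=\det(g_{ij})$, we have

$$
d\zeta=\det(J^\top J)^{1/2}dz,\qquad A=J(g^{ij})J^\top,\qquad \det A=\det(J^\top J)/|g|.
$$

Put $\rho=\epsilon+\delta+h\sigma$, which tends to $0$. Then (M) and (3) give, in $C^1(B_1)$,

$$
S=2\lambda|g|^{-1/2}+O(\rho),\qquad S^{ij}=2\lambda|g|^{-1/2}g^{ij}+O(\rho). \tag{4}
$$

### Step 3. The normalization

Let $q=G1$. By (1) and (4), $q$ is bounded below by a positive constant. It is bounded in $C^4(M)$ by Step 1, so $1/q$ is too. Define

$$
L_\epsilon f(x)=\frac2\epsilon\left(\frac{G(f/q)(x)}{G(1/q)(x)}-f(x)\right)
=\frac2\epsilon\,\frac{G\big((f-f(x))/q\big)(x)}{G(1/q)(x)} . \tag{5}
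$$

By (1), the function $w=p/q$ satisfies $w=1/S+O(\epsilon)$ in $C^1$. By (1) again, the denominator of (5) is $Sw+O(\epsilon)=1+O(\epsilon)$.

For the numerator, apply (2). Near $x$ we have $\psi=w\,(f-f(x))$, which vanishes at $x$. So only the divergence term survives, and at $x$ it equals

$$
\partial_i(S^{ij}\partial_j\psi)=w\,\partial_i(S^{ij}\partial_jf)+2S^{ij}\,\partial_iw\,\partial_jf=w^{-1}\partial_i(w^2S^{ij}\partial_jf).
$$

Therefore

$$
\boxed{\,L_\epsilon f=S\,\partial_i\big(S^{-2}S^{ij}\,\partial_jf\big)+O(\epsilon).\,} \tag{6}
$$

Inserting (4) gives

$$
L_\epsilon f=|g|^{-1/2}\partial_i\big(|g|^{1/2}g^{ij}\partial_jf\big)+O(\rho)=\Delta_gf+O(\rho).
$$

### Step 4. The sample limit

Fix $\epsilon$, and let $W$ be a measurable function on $M\times M$ with $|W|\le B$. Given $x_j$, the variables $W(x_j,x_l)$ with $l\ne j$, $l\le N$, are independent. By Hoeffding's inequality [14], their mean differs from its expectation by more than $a$ with probability at most $2e^{-(N-1)a^2/(2B^2)}$. A union bound over $j$ and the Borel–Cantelli lemma give

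$$
\max_{j\le N}\Big|\frac1N\sum_{l\le N}W(x_j,x_l)-\int W(x_j,y)\,d\nu(y)\Big|\to0\quad\text{almost surely.}
$$

Taking $W=\overline K$ shows that $D_j/(Nh^dq(x_j))\to1$ uniformly in $j\le N$. So we may replace $D_j$ by $Nh^dq(x_j)$ in $L_{\epsilon,N}$. Taking $W=\overline K(x,y)f(y)/q(y)$ and $W=\overline K(x,y)/q(y)$ then shows that $L_{\epsilon,N}f(x_i)$ converges to (5) at $x_i$. ∎

## 4. The kernels of Berry and Sauer

Let $Q_x$ be a smooth family of positive definite quadratic forms on $\mathbb R^n$ whose restriction to $T_xM$ is $g_x$.

**Prototypical kernels.** For any smooth drift $b:M\to\mathbb R^n$, let

$$
K(\epsilon,x,y)=\exp\Big(-\frac{Q_x(y-x-\epsilon b(x))}{2\epsilon}\Big),\qquad\text{so that}\qquad k=e^{-Q_x(\zeta-hb(x))/2}.
$$

Then (R) holds, and (M) holds with $\lambda=(2\pi)^{d/2}$. The profile is smooth in $(h,x,\zeta)$ and invariant under $(h,\zeta)\mapsto(-h,-\zeta)$. So $m_0,m_2$ are even in $h$, while $m_1,m_3,\kappa_0,\kappa_2$ are odd. Hence $\delta=O(\epsilon)$ and $\sigma=O(h)$, and the error is $O(\epsilon)$.

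Every metric $g$ has such an extension $Q$: add the squared Euclidean length of the normal component. This proves the converse theorem [1, Theorem 4.8], that every metric arises from a local kernel.

**Nonsmooth shapes.** The next statement includes every radial local kernel with $m_0>0$, for $g$ a suitable constant multiple of the induced metric.

**Proposition 2.** *Let $K=\eta(Q_x(y-x)/\epsilon)$ satisfy (M), where $\eta\ge0$ is bounded, Borel measurable and exponentially decaying. Then the conclusion of Theorem 1 holds with error $O(\epsilon)$.*

*Proof.* Multiply $\eta$ by a constant so that $\lambda=(2\pi)^{d/2}$. By (M) and evenness, the function $\beta(z)=\eta(|z|^2)-e^{-|z|^2/2}$ on $\mathbb R^d$ is orthogonal to all polynomials of degree at most $3$. Let $G'$ be the operator of $K$, and let $G$ be that of the prototypical kernel with $b=0$.

In a chart, $X(v)-X(u)=T(v-u)$, where $T=\int_0^1DX(u+\tau(v-u))\,d\tau$. Let $Q$ be the matrix of either $Q_u$ or $Q_v$, corresponding to the two terms of $\overline K$. Its value on $X(v)-X(u)$ is $|\xi|^2$, where $\xi=(T^\top QT)^{1/2}(v-u)$. By the inverse function theorem, $v\mapsto\xi$ is a smooth change of variables near $v=u$, uniformly for $u\in B_1$.

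Let $\phi$ be bounded in $C^4$. Insert a cutoff equal to $1$ near $v=u$, and put $\xi=hz$. Up to an exponentially small error, each of the two terms of $(G'-G)\phi(u)$ becomes $\int\beta(z)\Phi(hz)\,dz$. Here $\Phi$ is the product of $p\phi$, the cutoff and the Jacobian, and it is bounded in $C^4(\mathbb R^d)$. Taylor's formula gives $G'\phi=G\phi+O(\epsilon^2)$ uniformly.

In particular $q'=G'1=q+O(\epsilon^2)$. Since $G'$ is positive and $G'1$ is bounded,

$$
G'(f/q')=G'(f/q)+O(\epsilon^2)=G(f/q)+O(\epsilon^2),
$$

and the same holds with $1$ in place of $f$. So the expressions (5) for the two kernels differ by $O(\epsilon)$. Step 4 applies unchanged. ∎

## 5. The tacit assumptions cannot be omitted

Let $M$ be the unit circle $x=(\cos\theta,\sin\theta)$, with $g=d\theta^2$ and uniform sampling. Let $\gamma$ be the standard normal density on $\mathbb R$.

Each profile below defines a local kernel that satisfies (M) with $\lambda=1$ and has $m_1=m_3=0$. The third moment of its normal derivative also vanishes, so it is skew-free in the sense of [1]. (The derivative in [1, Definition 3.10] must be read as the normal one, as in the term $\Omega$ that it is meant to cancel. Otherwise even the Gaussian would not be skew-free.)

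**Example 1: the moments must converge at a rate.** Take $k=a_\epsilon(\theta)\gamma(|\zeta|)$, where $a_\epsilon>0$ is bounded in $C^4$ and tends to $1$. Then $\sigma=0$. By (3), both $S$ and $S^{11}$ equal $2a_\epsilon+O(\epsilon)$ in $C^1$. By (6),

$$
L_\epsilon f=f''-(a_\epsilon'/a_\epsilon)f'+O(\epsilon).
$$

The error can tend to zero arbitrarily slowly, and it depends on the derivative of $m_0$.

**Example 2: the normal derivative matters.** Take $k=\gamma(|\zeta|)e^{-x\cdot\zeta}$. This satisfies (R) and is exactly Gaussian on every tangent line, so $\delta=0$. In (3) we find $E=-\int Pz^2\gamma\,dz$. Hence $S=2+h+O(\epsilon)$ and $S^{11}=2+3h+O(\epsilon)$. By (6),

$$
L_\epsilon f=(1+\sqrt\epsilon)f''+O(\epsilon).
$$

So the printed rate fails even for a smooth profile that does not depend on $\epsilon$.

**Example 3: without uniform regularity in $x$, convergence fails.** The functions $1$, $z^2$, $\cos z$ and $z\sin z$ are linearly independent on $(1,2)$. So there is a smooth even function $\beta$, supported in $1<|z|<2$, that is orthogonal to the first three and has $c_0=\int\beta(z)\,z\sin z\,dz\ne0$. Scale it so that $|\beta|\le\gamma$.

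When $h=1/\ell$ for an integer $\ell$, take $k=\gamma(|\zeta|)+\sin(\ell\theta)\,\beta(|\zeta|)$. For other $h$ take $k=\gamma(|\zeta|)$. Then $\delta=\sigma=0$, and all $\zeta$-derivatives decrease rapidly. For $h=1/\ell$ and $|z|\le\pi\ell$,

$$
\overline K(\theta,\theta+hz)=2\gamma(z)+\big(\sin\ell\theta+\sin(\ell\theta+z)\big)\beta(z)+O(\epsilon),
$$

where the error is $\epsilon$ times a rapidly decreasing function of $z$. Integrating shows that $q$ is a positive constant plus $O(\epsilon)$. Expanding $f$ to first order in (5) gives

$$
L_\epsilon f(\theta)=c_0\,\ell\cos(\ell\theta)\,f'(\theta)+O(1).
$$

For no $\theta$ does $\cos\ell\theta$ tend to $0$, since $\cos2\ell\theta=2\cos^2\ell\theta-1$. So $L_\epsilon f(\theta)$ is unbounded at every point where $f'(\theta)\ne0$.
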